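\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\n}{\mathbf n}
\newcommand{\rr}{\vec r}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Locating long strings of composite values]{Long strings of composite values of polynomials in short intervals and at prescribed places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:\Z\to\Z$ be an irreducible polynomial with positive leading coefficient. We prove that whenever $\lambda\to\infty$ and $\lambda\le X$, almost every interval of length $\lambda\log X$ at height $X$ contains $\gg(\log X)(\log\log\lambda)$ consecutive integers $n$ with $f(n)$ composite. Radomskii, improving a theorem of Ford and Gabdullin, found strings of length $\gg(\log X)(\log\log X)$ in $(X/2,X]$. By our result, they occur in almost all intervals of length $\exp((\log X)^\eps)$. We also show that such a string can be centred at $g(q)$, where $g$ is a given polynomial and $q$ is prime.
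\end{abstract}

\maketitle

\section{Introduction}

Let $f:\Z\to\Z$ be a nonconstant polynomial, irreducible over $\Q$, with positive leading coefficient. By a \emph{string} we mean a set of consecutive integers $n$ with every $f(n)$ composite. We write $\log_k$ for the $k$-fold iterated logarithm.

Ford, Konyagin, Maynard, Pomerance and Tao \cite{FKMPT} found strings of length $(\log X)(\log_2X)^{c_f}$ in $(X/2,X]$. Ford and Gabdullin \cite[Theorem 1]{FG} showed that the exponent $1/835$ is admissible for every $f$. In 2026, OpenAI \cite{OAI} introduced a sieve weight that makes $\gg\log X$ given shifts of an integer composite at once. Combined with the Erd\H os--Rankin construction, it gives gaps between primes of size
\begin{equation}\label{primegap}
\gg\frac{(\log X)(\log_2X)^2\log_4X}{(\log_3X)^2}.
\end{equation}
Radomskii \cite{Rad} adapted the weight to polynomials and obtained strings of length
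\begin{equation}\label{radgap}
\gg_f(\log X)(\log_2X).
\end{equation}
He also showed that their centres form an asymptotic basis of order two.

Each of these constructions starts by fixing a residue class whose modulus is a power of $X$, so it locates a string only to within a power of $X$. Our main result finds long strings in almost all intervals, at every scale above $\log X$.

\begin{theorem}\label{thm:short}
There is a constant $c=c(f)>0$ with the following property. Let $16\le\lambda\le X$. For all but $O_f\big(X\exp(-(\log\lambda)^{2/5})\big)$ integers $N\in(X/2,X]$, the interval $(N,N+\lambda\log X]$ contains a string of length at least
\[
c\,(\log X)(\log_2\lambda).
\]
\end{theorem}

Thus, for each $\eps>0$, almost all intervals of length $\exp((\log X)^\eps)$ contain a string of length $\gg_{f,\eps}(\log X)(\log_2X)$. For the length in \cite{FG}, intervals of length $\exp\exp(C(\log_2X)^{1/835})$ suffice. At the other end of the range, almost all intervals of length $Y$ contain a string longer than any fixed multiple of $\log X$ as soon as $Y/\log X\to\infty$, and this condition on $Y$ is obviously necessary. For $f(n)=n$, a related theorem of OpenAI \cite{OAI2} states that a positive proportion of prime gaps exceed any fixed multiple of the average.

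Our second result places a string around a member of a given sparse sequence.

\begin{theorem}\label{thm:centre}
Let $g:\Z\to\Z$ be a nonconstant polynomial with positive leading coefficient. There is $c=c(f,g)>0$ such that, for all large $X$, some prime $q$ has $g(q)\in(X/2,X]$ and $f(n)$ composite whenever
\[
|n-g(q)|\le c\,(\log X)(\log_2X),\qquad f(n)\ne q.
\]
If $f$ is linear, the range may be enlarged to $c\,(\log X)(\log_2X)^2(\log_4X)/(\log_3X)^2$.
\end{theorem}

The proviso $f(n)\ne q$ matters only when $f$ and $g$ are both linear. Taking $f(n)=n$ and $g(q)=q^k$ with $k\ge2$, we get prime gaps of size \eqref{primegap} around $k$-th powers of primes. This problem was studied by Ford, Heath-Brown and Konyagin \cite{FHK} for perfect powers, and by Maier and Rassias \cite{MR} for prime powers. Our bound exceeds that of \cite{MR} by a factor $\log_2X/\log_3X$.

Each theorem contains \cite[Theorem 1]{FG} and \eqref{radgap}. The gain is in the location of the strings: we do not increase the order of magnitude \eqref{radgap} in the full interval $(X/2,X]$. The Poisson model (cf.\ \cite{Gal76}) suggests that $\log_2\lambda$ in Theorem \ref{thm:short} can be replaced by $\log\lambda$. We have not been able to prove this, nor to reach \eqref{primegap} for nonlinear $f$.

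\medskip

The weight we use is that of \cite{OAI}, with the local factors of \cite{Rad} and a continuous cutoff as in \cite{May}. For Theorem \ref{thm:short} we fix no residue class. Instead the weight adapts to whichever positions the primes up to a large bound leave uncovered. It then has small $L^2$ norm, and we prove that its short averages are concentrated.

For Theorem \ref{thm:centre}, the polynomials $f(g(u)+j)$ define many different number fields, whose exceptional zeros must be controlled. That argument applies to any polynomial $F:\Z^2\to\Z$. Let $\ell\ge0$ be an integer, let $\kappa>0$, and assume the following.
\begin{itemize}
\item[(a)] There are a rational $a\ne0$ and distinct rationals $v_1,\dots,v_\ell$ with $F(a,v_i)=0$.
\item[(b)] For each large prime $p$ there are a residue $b_p\not\equiv0$ and a set $I_p$ of residues modulo $p$, containing no $v_i$, such that $F(b_p,v)\equiv0\pmod p$ for $v\in I_p$. For the other primes $I_p=\emptyset$.
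\item[(c)] $|I_p|$ is bounded, and $\prod_{p\le x}(1-|I_p|/p)\asymp(\log x)^{-\kappa}$.
\end{itemize}
Put
\[
Y(x)=x(\log x)^\kappa\quad(\ell=0),\qquad
Y(x)=x(\log x)^{\ell}\Big(\frac{\log x\,\log_3x}{(\log_2x)^2}\Big)^{\kappa}\quad(\ell\ge1).
\]
Call an integer $j$ \emph{degenerate} if $F(u,j)$ is a constant multiple of a power $u^e$, $e\ge0$.

\begin{theorem}\label{thm:general}
Assume \textup{(a)--(c)} and fix $\eps,\eta\in(0,1]$. There is $c>0$ such that, for all large $X$, some prime $q\in(X,(1+\eta)X]$ has the following property. For every nondegenerate $j$ with $|j|\le cY(\log X)$, the number $|F(q,j)|$ is composite and has a prime factor at most $\exp((\log X)^\eps)$.
\end{theorem}

The proof uses Siegel's theorem, so the thresholds for $X$ in Theorems \ref{thm:centre} and \ref{thm:general} are ineffective.

Section \ref{sec:verify} deduces Theorem \ref{thm:centre} from Theorem \ref{thm:general}, and Section \ref{sec:setup} defines the weight. Theorem \ref{thm:short} is proved in Sections \ref{sec:reduction} and \ref{sec:conc}, and Theorem \ref{thm:general} in Section \ref{sec:primes}. Both proofs rest on Proposition \ref{prop:weight}, which is established in Section \ref{sec:corr}.

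\section{Verifying the hypotheses of Theorem \ref{thm:general}}\label{sec:verify}

For primes $p$ above a suitable constant, let $\cN_p$ be the set of roots of $f$ modulo $p$. For the other primes put $\cN_p=\emptyset$. Then $\nu(p):=|\cN_p|\le\min(\deg f,p/2)$, and the prime ideal theorem gives
\begin{equation}\label{mertens}
\sum_{p\le t}\frac{\nu(p)}p=\log_2t+O(1).
\end{equation}

\begin{proof}[Deduction of Theorem \ref{thm:centre}]
Let $F(u,v)=f(g(u)+v)$. With $b_p=1$ and $I_p=\cN_p-g(1)$, the hypotheses hold for $\ell=0$ and $\kappa=1$.

If $f$ is linear, take instead $a=1$ and let $v_1$ be the root of $F(1,v)$. For large $p$ choose $b_p\not\equiv0$ with $g(b_p)\not\equiv g(1)$, and let $I_p$ consist of the root of $F(b_p,v)$. Then $\ell=\kappa=1$.

Apply Theorem \ref{thm:general}, with $\eta$ small, at the large real number $X'$ satisfying $g(X')=2X/3$. Then $g(q)\in(X/2,X]$ and $\log X'\asymp\log X$. If $j$ is degenerate, then $F(q,j)=F(1,j)q^e$ with $e\ge1$ and $F(1,j)$ a positive integer. This number is composite or equal to $q$.
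\end{proof}

\textbf{Examples.} Every $F$ that involves $v$ admits $\ell=0$, $\kappa=1$. Indeed, choose an integer $b\ne0$ with $F(b,v)$ nonconstant, put $b_p=b$, and use the roots of an irreducible factor. Often one can do better.

For $F=u+v^2$, take $a=-1$, $v_i=\pm1$, $b_p=-4$ and $I_p=\{\pm2\}$. Hence there are infinitely many primes $q$ such that $n^2+q$ is composite for all $1\le n\le(\log q)(\log_2q)^{4-o(1)}$.

For $F=f(u+v^2)$ and large $p$, Weil's bound provides $b_p\not\equiv0$ such that $\alpha-b_p$ is a nonzero square for every $\alpha\in\cN_p$. So $\ell=0$, $\kappa=2$ is admissible for every $f$.

\section{Notation and basic setup}\label{sec:setup}

Throughout, $p$ and $q$ denote primes, and $P(t)=\prod_{p\le t}p$. We write $\n$ for a random residue class and $\|V\|=(\E V(\n)^2)^{1/2}$. Implied constants may depend on the fixed data of the theorem being proved.

\subsection{The weight}\label{sec:weight}
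Fix $d\ge1$ and let $x$ be large. Let $\Pi$ be a product of distinct primes exceeding $x^{20}$. Let $\n$ be uniform on either $\Z/\Pi\Z$ or $(\Z/\Pi\Z)^*$. Suppose we have polynomials $G_j\in\Z[u]$, indexed by a set $S$ with $|S|\le x^2$, such that modulo each $p\mid\Pi$ every $G_j$ has at most $d$ roots and no two have a common root. Put
\[
h_j(p)=\frac{\P(p\mid G_j(\n))}{\P(p\nmid G_j(\n))}\le\frac{2d}p,\qquad
\psi_{j,p}(n)=\begin{cases}-1,&p\mid G_j(n),\\ h_j(p),&p\nmid G_j(n).\end{cases}
\]
Extend $h_j(r)$ and $\psi_{j,r}$ multiplicatively to $r\mid\Pi$. All sums over $r$ are over divisors of $\Pi$.

Given $r_0\ge1$, let
\[
U_j=\sum_rh_j(r),\qquad B_j=\sum_{r>r_0}\frac{h_j(r)}{\log r},
\]
and assume $B_j>0$. Set $a_j(1)=1$, $a_j(r)=0$ for $1<r\le r_0$, and $a_j(r)=-1/(B_j\log r)$ for $r>r_0$. Then
\begin{equation}\label{identities}
\sum_ra_j(r)h_j(r)=0,\qquad\sum_ra_j(r)^2h_j(r)\log r=\frac1{B_j}.
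\end{equation}
Write $A_j=\sum_ra_j(r)^2h_j(r)\ge1$ and $A=\prod_{j\in S}A_j$.

Let $1\le L\le x^2$ and $\Phi(t)=\max(0,1-(\log t)/L)$. Let $\cT$ be the set of tuples $\rr=(r_j)_{j\in S}$ of pairwise coprime divisors of $\Pi$ with $|\rr|:=\prod r_j\le e^L$. Write $a(\rr)=\prod a_j(r_j)$, and define $h(\rr)$ and $\psi_{\rr}$ likewise. Finally, put
\begin{gather*}
R=\sum_{\rr\in\cT}a(\rr)\Phi(|\rr|)\psi_{\rr},\qquad
R_j=\sum_{\rr\in\cT,\ r_j=1}a(\rr)e_j(\rr)\psi_{\rr},\\
e_j(\rr)=\sum_{(r,|\rr|)=1}a_j(r)h_j(r)\Phi(r|\rr|),\qquad
W=R^2-\sum_{j\in S}R_j^2.
\end{gather*}
If $G_j(n)$ is coprime to $\Pi$, then $\psi_{j,r}(n)=h_j(r)$ for all $r$, and so $R(n)=R_j(n)$. Therefore
\begin{equation}\label{detect}
W(n)>0\quad\Longrightarrow\quad(G_j(n),\Pi)>1\ \text{ for every }j\in S.
\end{equation}

\begin{prop}\label{prop:weight}
Let $x$ be large in terms of $d$. Suppose that $0<\delta\le1$ and $U_j/B_j\le\delta L$ for all $j\in S$.
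\begin{itemize}
\item[(i)] We have $|e_j(\rr)|\le2\delta$ and $\E R_j^2\le5\delta^2A$.
\item[(ii)] If $\sum_{j\in S}1/B_j\le L/4$, then $\E R^2\ge A/10$.
\end{itemize}
\end{prop}

\subsection{A sieve estimate}
We need the fundamental lemma uniformly in the dimension.

\begin{lem}\label{lem:sieve}
There is an absolute constant $C$ with the following property. Let $m\ge1$ and $t\ge2$. For each $p\le t$ let $\Omega_p$ be a set of at most $m$ classes modulo $p$, and put $V=\prod_{p\le t}(1-|\Omega_p|/p)$. Then either $V=0$ or $V\ge(2\log t)^{-Cm}$. If $s\ge Cm$, then among any $H$ consecutive integers the number lying in no $\Omega_p$ is
\[
HV\big(1+O(e^{-s/2})\big)+O(t^{2s}),
\]
with absolute implied constants.
\end{lem}

\begin{proof}
We may assume $V\ne0$. Bound $(1-|\Omega_p|/p)^{-1}$ by $p$ when $p\le2m$, and by $e^{2m/p}$ otherwise. For $2\le t_1<t_2$, the product of these factors over $t_1\le p<t_2$ is then at most $K(\log t_2/\log t_1)^{2m}$, where $K=e^{O(m)}$. This gives the bound for $V$. By \cite[Theorem 6.9]{FI}, for $s\ge18m+1$ the sieve of level $t^s$ has relative error at most $e^{18m-s}K^{10}$ in the main term. The remainder for each modulus below $t^s$ is at most that modulus.
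\end{proof}

We also use the standard upper bound sieve: if $m$ is bounded and $t\le H$, the number in Lemma \ref{lem:sieve} is $O_m(HV)$.

\section{Reduction to concentration of $W$}\label{sec:reduction}

We turn to Theorem \ref{thm:short}. By enlarging the implied constant there, we may assume that $\lambda$ is large. Let $d=\deg f$, let $c_0=c_0(f)>0$ be small, and put
\begin{gather*}
x=\log X,\qquad T=(\log\lambda)^{1/11}\le x^{1/11},\qquad m=T^4,\\
y=\lfloor c_0x\log T\rfloor,\qquad H=\lfloor\lambda x/2\rfloor,\qquad L=x/10,\\
Z=\exp(x/T^5),\qquad r_0=\exp(x/T^4),\qquad z=\exp(x/T^3).
\end{gather*}
Here $T$ is large, also in terms of $c_0$, so $x\le y\le x\log x$.

The integer polynomials $G_j(u)=d!\,f(u+j)$, $1\le j\le y$, are irreducible over $\Q$ and pairwise nonproportional. Their resultants are therefore nonzero integers of size $x^{O(1)}$. So there is $w$, with $x^{20}\le w\le x^{O(1)}<Z$, such that the sets $\cN_p-j$ $(1\le j\le y)$ are pairwise disjoint for each $p>w$.

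Define
\[
S(n)=\{1\le j\le y:\ n+j\notin\cN_p\text{ for all }p\le Z\}.
\]
Let $W(n)$ be the value at $n$ of the weight of \S\ref{sec:weight}, formed with $S=S(n)$, $\Pi=P(z)/P(Z)$ and the uniform measure on $\Z/\Pi\Z$. It has period $P(z)$. In this section and the next, $\n$ is uniform modulo $P(z)$. Let $\xi_J(n)$ be the indicator of $J\subset S(n)$, and for any function $V$ put
\[
\overline V(n)=\frac1H\sum_{i=1}^HV(n+i).
\]

\begin{prop}\label{prop:conc}
If $c_0$ is small enough and $T$ is large, the following hold.
\begin{itemize}
\item[(i)] $\E W\ge1/30$.
\item[(ii)] $W$ is a finite sum $\sum_\iota\xi_{J_\iota}E_\iota$, where $|J_\iota|\le m$ and each function $E_\iota$ has a period that divides $\Pi$ and is at most $X^{1/5}$. The functions $W^*=\sum_\iota\xi_{J_\iota}|E_\iota|$ and $W^{**}=\sum_\iota|E_\iota|$ satisfy
\[
\|W^*\|\le T^{O(m)},\qquad\|W^{**}\|\le x^{O(m)}.
\]
\item[(iii)] $\|\overline W-\E W\|\le e^{-T^5/4}$.
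\end{itemize}
\end{prop}

\begin{proof}[Deduction of Theorem \ref{thm:short}]
Expand $W(N+i)W(N+i')$ by (ii). Each term is a product of two factors. The first is the indicator of a set sifted by at most $2dm$ classes modulo each $p\le Z$. The second has a period that is at most $X^{2/5}$ and coprime to $P(Z)$.

Split $(X/2,X]$ into progressions modulo this period, and apply Lemma \ref{lem:sieve} to the index in each, with $t=Z$ and $s=T^5/10$. Here $t^{2s}=X^{1/5}$. Summing over the terms and using Cauchy's inequality, we find that the mean of $W(N+i)W(N+i')$ over $N\in(X/2,X]$ is
\[
\E\,W(\n+i)W(\n+i')+O\big(e^{-T^5/20}\|W^*\|^2+X^{-2/5}\|W^{**}\|^2\big).
\]
The error is $O(e^{-T^5/30})$, because $m\log T=o(T^5)$ and $m\log x+T^5=o(x)$. In the same way, the mean of $W(N+i)$ is $\E W+O(e^{-T^5/30})$.

Since $\E W\le T^{O(m)}$, part (iii) now shows that the mean of $(\overline W(N)-\E W)^2$ is $O(e^{-T^5/40})$. By (i), $\overline W(N)>0$ for all but $O(Xe^{-T^5/40})$ values of $N$. This is acceptable, as $T^5/40\ge(\log\lambda)^{2/5}$.

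If $\overline W(N)>0$, then $W(n)>0$ for some $n\in(N,N+H]$. By \eqref{detect} and the definition of $S(n)$, each of $f(n+1),\dots,f(n+y)$ has a prime factor at most $z$. These values are $\gg X$, so they are composite. Finally, $H+y\le\lambda\log X$ and $y\gg(\log X)(\log_2\lambda)$.
\end{proof}

\section{Concentration of $W$}\label{sec:conc}

Here we deduce Proposition \ref{prop:conc} from Proposition \ref{prop:weight}. The quantities $h_j,U_j,B_j,a_j,A_j$ do not depend on $j$, and we write $h,U,B$ for the first three. Thus $h(p)=\nu(p)/(p-\nu(p))$.

By \eqref{mertens}, $U\ll T^2$ and $\sum_{r\le r_0}h(r)\ll T$. For $1/\log z\le\sigma\le1/\log r_0$, the inequality $p^{-\sigma}\ge1-\sigma\log p$ and \eqref{mertens} give
\[
\sum_rh(r)r^{-\sigma}\ge\prod_{Z<p\le e^{1/\sigma}}\big(1+h(p)p^{-\sigma}\big)\gg\frac1{\sigma\log Z}.
\]
Since $1/\log r=\int_0^\infty r^{-\sigma}d\sigma$, it follows that
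\[
B\ge\int_{1/\log z}^{1/\log r_0}\Big(\sum_rh(r)r^{-\sigma}-O(T)\Big)d\sigma\gg\frac{\log T}{\log Z}=\frac{T^5\log T}x.
\]
So Proposition \ref{prop:weight} applies with $\delta=T^{-3}$. Moreover $B\log r_0\ge1$, whence
\begin{equation}\label{small}
|a_j(r)|\le1,\qquad|e_j(\rr)|\le1,\qquad A_j\le1+\frac1{B\log r_0}\le2.
\end{equation}
We can also fix $c_1>0$, independent of $c_0$, such that $k_0:=c_1T^5\log T\le LB/4$.

Write $k=|S(\n)|$. We claim that, if $c_0$ is small enough,
\begin{equation}\label{mgf}
\E(1+\tau)^k\le\exp(\tau k_0/20)\qquad(\tau\ge0).
\end{equation}
To see this, fix $\n$ modulo $P(w)$. By the upper bound sieve, the primes up to $w$ leave a set $S_0\subset[1,y]$ of size $O(y/\log x)$. A given $J\subset S_0$ lies in $S(\n)$ with conditional probability
\[
\prod_{w<p\le Z}\Big(1-\frac{|J|\nu(p)}p\Big)\le V_0^{|J|},\qquad
V_0:=\prod_{w<p\le Z}\Big(1-\frac{\nu(p)}p\Big)\ll\frac{\log x}{\log Z}.
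\]
Multiplying by $\tau^{|J|}$ and summing over $J$ gives the bound $\exp(\tau V_0|S_0|)$. As $V_0|S_0|\ll c_0T^5\log T$, the claim follows.

\begin{proof}[Proof of (i)]
Condition on $\n$ modulo $P(Z)$. If $k\le k_0$, Proposition \ref{prop:weight} shows that the conditional mean of $W$ is at least $A(1/10-5k_0T^{-6})\ge1/20$. For any $k$, it is at least $-5k\delta^22^k\ge-4^k$. Hence, by \eqref{mgf},
\[
\E W\ge\tfrac1{20}-2\,\E\big(4^k\mathbf 1_{k>k_0}\big)\ge\tfrac1{20}-2^{1-k_0}\E\,8^k\ge\tfrac1{20}-2^{1-k_0}e^{7k_0/20}\ge\tfrac1{30}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (ii)]
Index the tuples $\rr$ by all of $1,\dots,y$, and attach to each term of $R$ and $R_j$ the factor $\xi_J$, where $J=\{i:r_i>1\}$. Then $W=R^2-\sum_{j\le y}\xi_{\{j\}}R_j^2$, and the coefficients do not depend on $n$. If $a(\rr)\ne0$, then $|J|\le L/\log r_0=m/10$. Multiplying out gives the required expansion, with periods at most $e^{2L}=X^{1/5}$.

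By \eqref{small},
\[
W^*\le(k+1)\Big(\sum_{J\subset S(\n),\ |J|\le m}\Psi_J\Big)^2,\qquad
\Psi_J:=\prod_{p\mid\Pi}\prod_{j\in J}(1+|\psi_{j,p}|).
\]
Each $p\mid\Pi$ divides at most one $G_j(\n)$, and $\sum_{p\mid\Pi}1/p\ll\log T$. Therefore
\[
\E\Psi_J^4\le\prod_{p\mid\Pi}(1+h(p))^{4m}\Big(1+\frac{15m\nu(p)}p\Big)\le T^{O(m)}.
\]
The number of sets $J$ is at most $T^m(1+1/T)^k$, and $k+1\le T(1+1/T)^k$. Since the $\Psi_J$ are independent of $S(\n)$, Minkowski's inequality and \eqref{mgf} give
\[
\|W^*\|^2\le T^{O(m)}\,\E(1+1/T)^{6k}\le T^{O(m)}.
\]
For $W^{**}$, replace $S(\n)$ by $[1,y]$ and bound the number of sets $J$ by $(y+1)^m$.
\end{proof}

The next lemma shows that a short average removes the dependence on large primes. Let $V^{(t)}$ denote the conditional expectation of $V$ given the residues of $\n$ modulo the primes up to $t$.

\begin{lem}\label{lem:mix}
Let $V$ be a real function of period $P(z)$, and let $t\ge2K$. Suppose that for each $p\in(t,z]$ there is a set $\Omega_p$ of at most $K$ classes such that, with the other residues fixed, $V$ is constant for $n\bmod p\notin\Omega_p$. Then
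\[
\big\|\overline{V-V^{(t)}}\big\|^2\le2K\Big(\frac1t+\frac1H\Big)\|V\|^2.
\]
\end{lem}

\begin{proof}
We have $V-V^{(t)}=\sum_{t<p\le z}D_p$, where the differences $D_p=V^{(p)}-V^{(p-1)}$ are mutually orthogonal. Translation commutes with these conditional expectations, so the $\overline{D_p}$ are orthogonal too.

Subtract from $V^{(p)}$ the value it takes off $\Omega_p$, which depends only on the smaller primes. This leaves a function $V_p$ that is supported on $\Omega_p$ and satisfies $D_p=V_p-V_p^{(p-1)}$. By Cauchy's inequality, $\|V_p^{(p-1)}\|^2\le(K/p)\|V_p\|^2$, so $\|V_p\|^2\le2\|D_p\|^2$.

At most $K(H/p+1)$ of any $H$ consecutive integers lie in $\Omega_p$. Another use of Cauchy's inequality gives
\[
\|\overline{D_p}\|^2\le\|\overline{V_p}\|^2\le K\Big(\frac1p+\frac1H\Big)\|V_p\|^2\le2K\Big(\frac1t+\frac1H\Big)\|D_p\|^2.
\]
Now sum over $p$.
\end{proof}

\begin{proof}[Proof of (iii)]
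Put $t=ye^{T^5}$, so that $t\le\min(H,Z)$. Lemma \ref{lem:mix}, with $\Omega_p=\bigcup_{j\le y}(\cN_p-j)$ and $K=dy$, gives
\begin{equation}\label{step1}
\big\|\overline{W-W^{(t)}}\big\|\ll e^{-T^5/2}\|W^*\|.
\end{equation}
Let $\theta_J(n)$ be the indicator that $n+j\notin\cN_p$ for all $j\in J$ and $p\le t$. By (ii),
\begin{equation}\label{step2}
W^{(t)}=\sum_\iota c_\iota\theta_{J_\iota}\quad\text{with constants $c_\iota$ satisfying}\quad\sum_\iota|c_\iota|\,\E\theta_{J_\iota}\le\E W^*.
\end{equation}

Let $\theta$ be one of the $\theta_{J_\iota}$, not identically zero, and put $t_1=H^{1/(4T^5)}$. Lemma \ref{lem:mix} applies to $\theta$ with the much smaller value $K=dm$, and gives
\[
\big\|\overline{\theta-\theta^{(t_1)}}\big\|\ll(m/t_1)^{1/2}.
\]
The function $\theta^{(t_1)}$ is a constant in $[0,1]$ times the indicator of a set sifted by primes up to $t_1$. By Lemma \ref{lem:sieve} with $s=T^5$, we have for every $n$
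\[
\overline{\theta^{(t_1)}}(n)=\big(1+O(e^{-T^5/2})\big)\E\theta+O(H^{-1/2}).
\]
That lemma also gives $\E\theta\ge(\log H)^{-O(m)}$. Since $T^{11}\le\log H$,
\[
\log t_1\ge\tfrac14(\log H)^{6/11},\qquad T^5+m\log_2H\ll(\log H)^{5/11}.
\]
Hence $H^{-1/2}\le(m/t_1)^{1/2}\le e^{-T^5}\E\theta$, and so
\[
\|\overline\theta-\E\theta\|\ll e^{-T^5/2}\,\E\theta.
\]
Together with \eqref{step1} and \eqref{step2}, this yields $\|\overline W-\E W\|\ll e^{-T^5/2}\|W^*\|$. Part (iii) now follows from (ii).
\end{proof}

\section{Prime arguments}\label{sec:primes}

In this section we deduce Theorem \ref{thm:general} from Proposition \ref{prop:weight}. We may assume that $d:=\deg_uF\ge1$. Write $X=e^{Cx}$, where the large constant $C$ is chosen last, and put
\[
y=Y(x),\qquad\vartheta=\min(\eps,1/(10d)),\qquad z=\exp(x^\vartheta).
\]
Let $\widetilde F\in\Z[u,v]$ be a positive integer multiple of $F$. Fix $p_1$ so large that, modulo each $p>p_1$, this multiplier and $a$ are units, the $v_i$ are defined and distinct, and (b) applies.

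\subsection{The small primes}
For $\ell\ge1$ the next lemma is the Erd\H os--Rankin construction, in the polynomial form used by Kalmynin and Konyagin \cite{KK}.

\begin{lem}\label{lem:presieve}
There is an integer $b$ coprime to $P(x)$ such that, for all but $O(x)$ integers $|j|\le y$, the number $F(b,j)$ is divisible by a prime in $(p_1,x]$.
\end{lem}

\begin{proof}
Take $b\equiv1\pmod p$ for $p\le p_1$. If $\ell=0$, take $b\equiv b_p$ for the other $p\le x$, and use (c) and the upper bound sieve.

If $\ell\ge1$, put $K=\ell+\kappa+1$ and
\[
z_0=(\log x)^K,\qquad z_1=\exp\Big(\frac{\log x\,\log_3x}{K\log_2x}\Big).
\]
Take $b\equiv b_p$ for $p\in(z_0,z_1]$, and $b\equiv a$ for the other $p\in(p_1,x]$. Let $l_i(v)$ be the primitive integer multiple of $v-v_i$. If $j$ is not covered, then no $l_i(j)$ is divisible by a prime in $(p_1,z_0]\cup(z_1,x]$.

By the standard estimate for smooth numbers \cite{HT}, at most $y(\log x)^{-K+o(1)}\ll x$ values of $j$ have some $l_i(j)$ free of prime factors above $z_1$. For every other uncovered $j$, each $l_i(j)$ has a prime factor above $x$, with cofactor $O(y/x)<z_0$. So it has no prime factor in $(p_1,x]$. Such $j$ avoid $v_1,\dots,v_\ell$ modulo every $p\in(p_1,x]$, and avoid $I_p$ for $p\in(z_0,z_1]$. By (b), (c) and the upper bound sieve, their number is
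\[
\ll\frac y{(\log x)^\ell}\Big(\frac{\log z_0}{\log z_1}\Big)^\kappa\ll x.\qedhere
\]
\end{proof}

\subsection{The fields attached to the remaining positions}
Let $S$ be the set of nondegenerate $j$ left uncovered, so $|S|\ll x$. For $j\in S$, choose a primitive irreducible nonconstant factor $G_j\ne\pm u$ of $\widetilde F(u,j)$. Delete indices until no two $G_j$ are proportional.

The coefficients of $G_j$ are $x^{O(1)}$, as is the discriminant $D_j$ of the field $K_j$ generated by one of its roots. Choose $w$, with $x^{20}\le w\le x^{O(1)}$, above the absolute values of all leading coefficients, constant terms, discriminants and pairwise resultants of the $G_j$. All these integers are nonzero. Put
\[
\Lambda_j=\log x+\max_\rho\frac1{|1-\rho|},
\]
where $\rho$ runs over the nontrivial zeros of $\zeta_{K_j}$.

\begin{lem}\label{lem:zeros}
We have $\max_{j\in S}\Lambda_j\le x^{o(1)}$ and $\sum_{j\in S}\Lambda_j\ll x\log x$.
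\end{lem}

\begin{proof}
Stark \cite[Lemmas 3 and 8]{Stark} proved the following for a field of degree $n>1$ and discriminant $D$. A zero of its zeta function within $1/(4\,n!\log|D|)$ of $1$ is real, and is a zero of the zeta function of a quadratic subfield.

Call $j$ exceptional if $\Lambda_j>C_1\log x$, where $C_1$ is a large constant. The other $j$ contribute $O(x\log x)$. For exceptional $j$, the zero nearest to $1$ is a real zero of $L(s,\chi_D)$, where $\Q(\sqrt D)\subset K_j$ has discriminant $D$ and $|D|\le x^{O(1)}$. By Page's theorem, $D$ is the same for all exceptional $j$. By Siegel's theorem, $\log x\le\Lambda_j\ll_\gamma|D|^\gamma$ for every $\gamma>0$. (See \cite[Chapter 11]{MVbook} for both theorems.) This proves the first assertion, and shows that $|D|$ exceeds any fixed power of $\log x$.

Let $F_0$ be the product of the distinct irreducible factors of $\widetilde F$ that involve $u$. The ideal $(F_0,\partial_uF_0)$ of $\Z[u,v]$ contains a nonzero $\Delta\in\Z[v]$, which we may take to be divisible by the leading coefficient of $F_0$ in $u$. By Gauss's lemma, $G_j$ divides $F_0(u,j)$ in $\Z[u]$. So if $p\nmid\Delta(j)$, then $G_j$ keeps its degree and is separable modulo $p$, and $p$ is unramified in $K_j$.

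For exceptional $j$, the radical of $D$ therefore divides $\Delta(j)$. This radical is at least $|D|/4$, and $\Delta$ has $O_\gamma(|D|^\gamma)$ roots modulo it. Taking $\gamma$ small, we see that the exceptional $j$ contribute
\[
\ll(y/|D|+1)|D|^{2\gamma}\ll y|D|^{-1/2}+x^{1/2}\ll x.\qedhere
\]
\end{proof}

Let $\Pi$ be the product of the primes in $(w,z]$, with at most one omission to be specified below. Form the weight of \S\ref{sec:weight} with $r_0=1$ and $\n$ uniform on $(\Z/\Pi\Z)^*$.

\begin{lem}\label{lem:B}
Uniformly in $j\in S$ and in the omitted prime, $B_j\gg(\log x)/\Lambda_j$.
\end{lem}

\begin{proof}
Write $\zeta=\zeta_{K_j}$ and $\sigma_0=1/\Lambda_j$. For $0<\sigma\le1$, the Hadamard product and the functional equation give (see \cite{Stark})
\[
\Sigma(\sigma):=\sum_\rho\operatorname{Re}\frac1{1+\sigma-\rho}
=\frac1\sigma+\frac{\zeta'}{\zeta}(1+\sigma)+\frac12\log|D_j|+O(1).
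\]
As $\zeta'/\zeta<0$ here, $\Sigma(\sigma_0)\ll\Lambda_j$. If $\sigma\le\sigma_0$, then $|1+\sigma-\rho|\ge\sigma_0$, so $|1+\sigma_0-\rho|\le2|1+\sigma-\rho|$. Hence $0\le\Sigma(\sigma)\le4\Sigma(\sigma_0)$, and $-(\zeta'/\zeta)(1+\sigma)=1/\sigma+O(\Lambda_j)$.

Let $\nu_j(p)\le d$ be the number of prime ideals of norm $p$ in $K_j$. Integrating from $\sigma$ to $\sigma_0$ gives
\[
\sum_p\frac{\nu_j(p)}p\big(p^{-\sigma}-p^{-\sigma_0}\big)=\log\frac{\sigma_0}\sigma+O(1).
\]
The primes $p\le w$ contribute $O(\sigma_0\log w)=O(1)$. If $\sigma\ge1/\log z$, then the primes $p>z$ and the omitted prime also contribute $O(1)$.

For $p\mid\Pi$, Dedekind's theorem shows that $G_j$ has exactly $\nu_j(p)$ roots modulo $p$. They are nonzero, so $h_j(p)\ge\nu_j(p)/p$. Thus $\sum_rh_j(r)r^{-\sigma}\gg\sigma_0/\sigma$ for $1/\log z\le\sigma\le\sigma_0$. Since $\sigma_0\log z\ge x^{\vartheta/2}$ by Lemma \ref{lem:zeros},
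\[
B_j\ge\int_{1/\log z}^{\sigma_0}\Big(\sum_rh_j(r)r^{-\sigma}-1\Big)d\sigma\gg\sigma_0\log x.\qedhere
\]
\end{proof}

By Lemmas \ref{lem:zeros} and \ref{lem:B}, we can fix $C_0\ge1$, independent of $C$ and of the omitted prime, such that $L=C_0x$ satisfies $\sum_j1/B_j\le L/4$. Also $U_j\le(\log z)^{2d}\le x^{1/5}$ and $1/B_j\le x^{o(1)}$. Proposition \ref{prop:weight} with $\delta=x^{-3/4}$ gives
\begin{equation}\label{ratio}
\E R^2>0,\qquad\sum_{j\in S}\E R_j^2\ll x^{-1/2}\,\E R^2.
\end{equation}

\subsection{Summing over primes}
Put $Q=e^{2L+2x}$ and $\mathcal I=(X,(1+\eta)X]$. We use Gallagher's theorem \cite[Theorem 7]{Gal70}, in the form of \cite[Lemmas 4.1 and 4.3]{MV}.

There are absolute constants $c_2,c_3,c_4>0$ with the following properties. At most one primitive character $\chi_1$ of conductor at most $Q$ has a real zero $\beta\ge1-c_2/\log Q$ of its $L$-function, and $\chi_1$ is quadratic. Put $\gamma=(1-\beta)\log Q$ if $\chi_1$ exists, and $\gamma=1$ otherwise. If $\exp(\sqrt{\log2X})\le Q\le X^{c_4}$, then
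\begin{equation}\label{gallagher}
\sum_\chi\Big|\sum_{q\in\mathcal I}\chi(q)\log q-\sum_{n\in\mathcal I}\big(\mathbf 1_{\chi=1}-\mathbf 1_{\chi=\chi_1}n^{\beta-1}\big)\Big|
\ll\gamma X\exp\Big(-c_3\frac{\log X}{\log Q}\Big),
\end{equation}
where $\chi$ runs over the primitive characters of conductor at most $Q$. The conditions on $Q$ hold when $C$, and then $x$, are large.

If the conductor of $\chi_1$ has a prime factor in $(w,z]$, we omit one such prime from $\Pi$. Then this conductor divides $P(x)\Pi$ only if it divides $P(x)$. Put
\[
M=\sum_{n\in\mathcal I}\big(1-\chi_1(b)n^{\beta-1}\big)
\]
if it does divide $P(x)$, and $M=\sum_{n\in\mathcal I}1$ in all other cases. Since $\gamma\ll1$, and $n^{\beta-1}\le e^{-\gamma}$ when $\chi_1$ exists, we always have $M\gg\gamma X$.

Let $V$ be $R^2$ or $\sum_jR_j^2$. Expand $V(n)\mathbf 1_{n\equiv b\ (\mathrm{mod}\ P(x))}$ in characters of $(\Z/P(x)\Pi\Z)^*$. As $V$ is a sum of functions with periods dividing $\Pi$ and at most $e^{2L}$, only conductors at most $Q$ occur. As $V\ge0$, no coefficient exceeds in modulus the principal one, which is $\E V/\varphi(P(x))$. The primes in $\mathcal I$ are coprime to $P(x)\Pi$, so \eqref{gallagher} gives
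\[
\sum_{\substack{q\in\mathcal I\\ q\equiv b\ (\mathrm{mod}\ P(x))}}V(q)\log q
=\frac{M\,\E V}{\varphi(P(x))}\Big(1+O\big(e^{-c_3C/(2C_0+2)}\big)\Big).
\]
Choose $C$ so that the error term is at most $1/2$ in absolute value. By \eqref{ratio}, some prime $q\in\mathcal I$ with $q\equiv b\pmod{P(x)}$ has $W(q)>0$.

Let $j$ be nondegenerate with $|j|\le y$. By Lemma \ref{lem:presieve} and \eqref{detect}, $F(q,j)$ is divisible by a prime at most $z\le\exp((\log X)^\eps)$. The polynomial $\widetilde F(u,j)$ is nonconstant, with integer coefficients of size $x^{O(1)}$. So $|F(q,j)|\gg X$, and this number is composite. Since $y\asymp Y(\log X)$, Theorem \ref{thm:general} follows.

\section{Computing correlations}\label{sec:corr}

It remains to prove Proposition \ref{prop:weight}. We return to the notation of \S\ref{sec:weight}.

\begin{lem}\label{lem:orth}
Uniformly for real coefficients $c(\rr)$,
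\[
\E\Big(\sum_{\rr\in\cT}c(\rr)\psi_{\rr}\Big)^2=(1+o(1))\sum_{\rr\in\cT}c(\rr)^2h(\rr)\qquad(x\to\infty).
\]
\end{lem}

\begin{proof}
The residues of $\n$ modulo different primes are independent. For each $p$ the events $p\mid G_j(\n)$ are disjoint, and a direct calculation gives
\[
\E\psi_{j,p}=0,\qquad\E\psi_{j,p}^2=h_j(p),\qquad\E\psi_{i,p}\psi_{j,p}=-h_i(p)h_j(p)\quad(i\ne j).
\]
Tuples with $h(\rr)=0$ may be dropped, since then $\psi_{\rr}(\n)=0$.

The Gram matrix of the functions $\psi_{\rr}/\sqrt{h(\rr)}$ has diagonal entries $1$. An entry vanishes unless the two tuples have the same product. In that case, each prime that they place in different coordinates contributes a factor of modulus at most $2dx^{-20}$, and every other prime contributes $1$. A tuple in $\cT$ involves at most $L$ primes. So the moduli of the off-diagonal entries in any row sum to at most
\[
\big(1+2d|S|x^{-20}\big)^L-1=o(1).
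\]
The matrix is symmetric, so all its eigenvalues are $1+o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weight} (i)]
The function $\Phi$ has Lipschitz constant $1/L$ in $\log t$. By the first identity in \eqref{identities},
\[
\Big|\sum_ra_j(r)h_j(r)\Phi(r|\rr|)\Big|\le\frac1L\sum_r|a_j(r)|h_j(r)\log r\le\frac{U_j}{B_jL}\le\delta.
\]
The terms with $(r,|\rr|)>1$ contribute at most
\[
\sum_{p\,\mid\,|\rr|}h_j(p)\frac{U_j}{B_j}\le2dx^{-20}\delta L^2\le\delta.
\]
Hence $|e_j(\rr)|\le2\delta$. Since $\sum_{\rr\in\cT}a(\rr)^2h(\rr)\le A$, Lemma \ref{lem:orth} gives $\E R_j^2\le5\delta^2A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weight} (ii)]
Choose divisors $r_j$ of $\Pi$ independently, taking $r_j=r$ with probability $a_j(r)^2h_j(r)/A_j$. By the second identity in \eqref{identities}, the mean of $\log|\rr|$ is at most $\sum_j1/B_j\le L/4$. So $\Phi(|\rr|)\ge1/2$ with probability at least $1/2$.

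Since $U_j\ge1$ and $U_j/B_j\le x^2$, the probability that $p\mid r_j$ is at most $h_j(p)U_j/B_j^2\le2dx^4/p$. The $r_j$ therefore fail to be pairwise coprime with probability
\[
\ll|S|^2x^8\sum_{p>x^{20}}p^{-2}=o(1).
\]
It follows that
\[
\sum_{\rr\in\cT}a(\rr)^2\Phi(|\rr|)^2h(\rr)\ge\big(\tfrac18-o(1)\big)A,
\]
and Lemma \ref{lem:orth} gives $\E R^2\ge A/10$.
\end{proof}

\end{document}
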